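# A short proof of partial regularity for parabolic systems of double phase type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ok, Scilla and Stroffolini showed that weak solutions of nondegenerate parabolic double phase systems have a Hölder continuous gradient outside a closed null set. We give a short direct proof, based on an energy inequality, Sobolev's inequality on time slices, and the heat kernel. The proof also covers the endpoints of the admissible range of exponents and gives the optimal Hölder exponent.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and let $\Omega_T=\Omega\times(0,T)$. Write $z=(x,t)$ and
$$\operatorname{dist}(z,z')=|x-x'|+|t-t'|^{1/2},\qquad Q_r(z)=B_r(x)\times(t-r^2,t+r^2),\qquad Q_r=Q_r(0).$$
The mean of $f$ over $Q$ is $\langle f\rangle_Q$, and $D$ is the spatial gradient. Let
$$H(z,s)=s^p+a(z)s^q,\qquad 0\le a\le L,\qquad |a(z)-a(z')|\le L\big(|x-x'|^\alpha+|t-t'|^{\alpha/2}\big),$$
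where $\alpha\in(0,1]$. Primes on $H$ denote derivatives in $s$. We consider
$$u_t=\operatorname{div}A(z,Du)\quad\text{in }\Omega_T,\qquad u:\Omega_T\to\mathbb R^N. \tag{1}$$
The hypotheses on $A$ are those of [1]. For some $\nu>0$ and $\beta_0,\gamma\in(0,1)$:

- **(A1)** $|A(z,\xi)|+(1+|\xi|)|D_\xi A(z,\xi)|\le LH'(z,1+|\xi|)$.
- **(A2)** $D_\xi A(z,\xi)P:P\ge\nu H''(z,1+|\xi|)|P|^2$.
- **(A3)** $|A(z,\xi)-A(z',\xi)|\le L\operatorname{dist}(z,z')^{\beta_0}\big(H'(z,1+|\xi|)+H'(z',1+|\xi|)\big)+L|a(z)-a(z')|(1+|\xi|)^{q-1}$.
- **(A4)** $|D_\xi A(z,\xi+P)-D_\xi A(z,\xi)|\le L\big(\frac{|P|}{1+|\xi|}\big)^\gamma H''(z,1+|\xi|)$ whenever $2|P|\le1+|\xi|$.

A *weak solution* is a distributional solution $u\in C_{\rm loc}(0,T;L^2_{\rm loc})\cap L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc})$ with $H(\cdot,|Du|)\in L^1_{\rm loc}(\Omega_T)$.

For a cylinder $Q_r(z_0)$ put
$$V_r(\xi)=\Big(p(1+|\xi|)^{p-2}+q\big(\inf_{Q_r(z_0)}a\big)(1+|\xi|)^{q-2}\Big)^{1/2}\xi .$$
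As in [1], define
$$\Sigma_1=\Big\{z_0:\ \liminf_{r\to0}\big\langle|V_r(Du)-\langle V_r(Du)\rangle_{Q_r(z_0)}|^2\big\rangle_{Q_r(z_0)}>0\Big\},$$
$$\Sigma_2=\Big\{z_0:\ \limsup_{r\to0}|\langle Du\rangle_{Q_r(z_0)}|=\infty\Big\}.$$

**Theorem.** *Assume (A1)–(A4) and*
$$\frac{2n}{n+2}<p\le q\le\min\Big\{p+\frac{\alpha p}{n+2},\ p+1\Big\}. \tag{2}$$
*Let $u$ be a weak solution of (1), and let $\beta=\min\{\alpha,\beta_0\}$. Then there is an open set $\Omega_0\subset\Omega_T$ such that*
$$Du\in C^{0,\beta,\beta/2}_{\rm loc}(\Omega_0),\qquad|\Omega_T\setminus\Omega_0|=0,\qquad\Omega_T\setminus\Omega_0\subset\Sigma_1\cup\Sigma_2 .$$

### Previous results

Partial gradient regularity for general parabolic systems was proved by $\mathcal A$-caloric approximation in the following cases: quadratic growth (Duzaar and Mingione [2]), $p\ge2$ (Duzaar, Mingione and Steffen [3]), and $\frac{2n}{n+2}<p<2$ (Scheven [4]). Orlicz growth is treated in [5, 6].

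The double phase result is Theorem 1.2 of Ok, Scilla and Stroffolini [1]. It assumes that the last inequality in (2) is strict, and its proof gives the exponents $\beta<\frac14\min\{\beta_0,\alpha-(n+2)(q-p)/p\}$. I know of no other proof.

The argument of [1] uses shifted $N$-functions and their conjugates, mollification in generalized Orlicz spaces, a double phase Sobolev–Poincaré inequality, and minimizing affine maps. Its main tool is the $\mathcal A$-caloric approximation theorem of [6], which rests on a duality argument and parabolic Lipschitz truncation.

### What is new

The main contribution is the proof. It uses no result of [1]–[6] and only textbook analysis. There are three simplifications.

1. The excess is built from one fixed function, equal to $s^2$ for $s\le1$ and to $s^p$ for $s\geq1$. It involves neither $a$ nor $q$, and no Orlicz theory is needed.
2. The approximation theorem is replaced by one convolution with the heat kernel, estimated only in $L^1$.
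3. The passage from $L^1$ back to the energy uses only the Hölder and Sobolev inequalities on time slices. The precise bound $q\le p+\alpha p/(n+2)$ is needed only to justify testing (1) with $u$.

The endpoint cases of (2) and the exponent $\min\{\alpha,\beta_0\}$ come at no extra cost. This exponent is optimal, as we show at the end.

The third point also avoids a problem in the October 2025 version of [1]. Its Lemma 2.2, a space-time Sobolev–Poincaré inequality, fails in the stated generality: take $a=0$, zero shift, $w=\mathbf 1_{(0,\lambda)}(t)\varphi(x)$, and let $\lambda\to0$. Here the gain of integrability comes from the equation.

Several ideas are borrowed. The mollification estimate in Lemma 2 goes back to Zhikov [7] and Esposito, Leonetti and Mingione [8]; for parabolic versions see [9, 10]. Interpolation against the $L^\infty_tL^2_x$ bound is standard, compare [3, 4]. Direct linear comparison in a weak norm is used for elliptic problems in [11, 12]. The final iteration is Campanato's. Everything we need from these sources is proved below.

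## 2. Notation and elementary inequalities

Note that $p>1$. Put $k=\min\{p,2\}$, $m=\max\{q,2\}$, and
$$g(s)=\begin{cases}s^2,&s\le1,\\ s^p,&s>1,\end{cases}\qquad G(z,s)=\begin{cases}s^2,&s\le1,\\ H(z,s),&s>1,\end{cases}\qquad\Psi(s)=s^2+s^m .$$
Then $g\le G\le(1+L)\Psi$. Our excess is
$$E(z_0,r,\xi)=\big\langle g(|Du-\xi|)\big\rangle_{Q_r(z_0)}.$$

**Three inequalities.** If $\Phi\geq0$ and $\Phi(s)/s$ is nondecreasing, as is the case for $G(z,\cdot)$ and $H(z,\cdot)$, then
$$\frac{\Phi(s')}{s'}\,s\le\Phi(s')+\Phi(s). \tag{3}$$

Next, for $e>-1$ and with constants depending only on $e$,
$$\int_0^1(1+|\xi+\theta P|)^e\,d\theta\simeq(1+|\xi|+|P|)^e . \tag{4}$$
Indeed, for $P\neq0$ the ratio $(1+|\xi+\theta P|)/(1+|\xi|+|P|)$ lies between $\frac12|\theta-\theta_0|$ and $1$, where $\theta_0=\min\{1,|\xi|/|P|\}$.

Finally, if $\sigma\ge1$ and $0\le d<\min\{2,2\sigma/n\}$, then
$$\int_{Q_1}|w|^\sigma|f|^d\,dz\le C\Big(\sup_t\|f(\cdot,t)\|_{L^2(B_1)}\Big)^d\int_{Q_1}\big(|w|^\sigma+|Dw|^\sigma\big)\,dz . \tag{5}$$
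To see this, apply on each time slice Hölder's inequality and the Sobolev embedding $W^{1,\sigma}(B_1)\subset L^{2\sigma/(2-d)}(B_1)$.

The two terms of $\Psi(s)$ are $s^{\sigma+d}$ for the two pairs
$$(\sigma,d)=(k,2-k)\qquad\text{and}\qquad(\sigma,d)=(p,m-p).$$
By (2), both pairs satisfy
$$2-k\le d\le1,\qquad d<2\sigma/n . \tag{6}$$

**Rescaling.** Fix $M\ge2$. Unless stated otherwise, the constants $c,C>0$ depend only on $M$ and the structural data. Let $Q_r(z_0)\Subset\Omega_T$ with $r\le1$, and let $|\xi|\le M$ and $b\in\mathbb R^N$. For $z\in Q_1$ put $\tilde z=(x_0+rx,t_0+r^2t)$ and
$$w(z)=\frac{u(\tilde z)}r-\xi x-b,\qquad F(z)=A(\tilde z,\xi+Dw(z))-A(z_0,\xi),\qquad\mathcal B=D_\xi A(z_0,\xi). \tag{7}$$
Then
$$w_t=\operatorname{div}F\ \text{ in }Q_1,\qquad|\mathcal B|\le C,\qquad\mathcal BP:P\ge c|P|^2 .$$
When working on $Q_1$, we evaluate $a,H,G$ at $\tilde z$ without changing notation. Since $r\le1$, the rescaled $a$ satisfies the same Hölder condition.

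Fix once and for all $\eta\in C_c^\infty(Q_1)$ with $0\le\eta\le1$ and $\eta=1$ on $Q_{3/4}$.

**Lemma 1.** *Almost everywhere in $Q_1$, with $P=Dw$ and for all $s\ge0$,*
$$F:P\ge c\,G(z,|P|)-Cr^{2\beta}, \tag{8}$$
$$|F|\,s\le C\big(G(z,|P|)+\Psi(s)+r^{2\beta}\big), \tag{9}$$
$$|F-\mathcal BP|\le C\big(r^\beta+g(|P|)^{(1+\gamma)/2}+g(|P|)\big). \tag{10}$$

*Proof.* By (A3),
$$|A(\tilde z,\xi')-A(z_0,\xi')|\le Cr^\beta\qquad\text{for }|\xi'|\le M+1. \tag{11}$$
So $F$ differs by at most $Cr^\beta$ from $F_0=\int_0^1D_\xi A(\tilde z,\xi+\theta P)P\,d\theta$. By (A1), (A2) and (4) with $e=p-2$ and $e=q-2$,
$$F_0:P\ge c\,G(z,|P|),\qquad|F_0||P|\le C\,G(z,|P|).$$

Since $G(z,|P|)\ge\min\{|P|^2,|P|^k\}$, Young's inequality with exponent $2$ or $k$ gives $Cr^\beta|P|\le\frac c2G(z,|P|)+C'r^{2\beta}$. Here we used that both conjugate exponents are at least $2$. This proves (8). Inequality (9) follows from (3) and $r^\beta s\le r^{2\beta}+s^2$.

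If $|P|\le\frac12$, then (11) and (A4) give $|F-\mathcal BP|\le C(r^\beta+|P|^{1+\gamma})$. If $|P|>\frac12$, then (A1) and $q-1\le p$ give $|F|+|\mathcal BP|\le C|P|^p$. This proves (10). ∎

## 3. The energy inequality

**Lemma 2.** *For $w$ as in (7),*
$$\sup_t\int_{B_1}\eta^{2m}|w|^2\,dx+\int_{Q_1}\eta^{2m}g(|Dw|)\,dz\le C\int_{Q_1}\eta^m\Psi(|w|)\,dz+Cr^{2\beta}.$$

*Proof.* We first show that
$$\int_{Q_1}F:D(\varphi w)\,dz=\frac12\int_{Q_1}|w|^2\varphi_t\,dz\qquad\text{for all }\varphi\in C_c^1(Q_1). \tag{12}$$
In the proof of this identity, constants may depend on $w$ and $\varphi$.

Let $\rho\in C_c^\infty(Q_1)$ be an even probability density, and let $\rho_\lambda=\lambda^{-n-2}\rho(x/\lambda,t/\lambda^2)$ and $w_\lambda=w*\rho_\lambda$. For small $\lambda$, test the equation with $\zeta_\lambda=(\varphi w_\lambda)*\rho_\lambda$. This gives
$$\int F:D\zeta_\lambda=\int w_\lambda\cdot\partial_t(\varphi w_\lambda)=\frac12\int|w_\lambda|^2\varphi_t .$$
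As $\lambda\to0$, we have $w_\lambda\to w$ in $L^2_{\rm loc}$ and $D\zeta_\lambda\to D(\varphi w)$ in $L^p$. By Vitali's theorem, it suffices to show that $|F||D\zeta_\lambda|$ is uniformly integrable.

Let $f=1+|w|+|Dw|$ on $Q_1$, extended by zero. By (5) with $(\sigma,d)=(p,m-p)$ we have $w\in L^m(Q_1)$. Hence $H(\cdot,f)\in L^1$.

Put $\kappa_\lambda=\rho_\lambda*\rho_\lambda$ and $\bar f=f*\kappa_\lambda$. Then $|D\zeta_\lambda|\le C\bar f$. Hölder's inequality gives $\bar f\le C\lambda^{-(n+2)/p}$, so $\lambda^\alpha\bar f^{\,q-p}\le C$ by (2). For $z\in\operatorname{supp}\zeta_\lambda$ let $a^-=\inf_{Q_{2\lambda}(z)}a$. Since $a(z)\le a^-+C\lambda^\alpha$, Jensen's inequality gives
$$H(z,\bar f)\le C\bar f^{\,p}+a^-\bar f^{\,q}\le C\big(H(\cdot,f)*\kappa_\lambda\big)(z).$$
By (A1), $|F|\le CH(z,f)/f$. So (3) yields
$$|F||D\zeta_\lambda|\le CH(\cdot,f)+CH(\cdot,f)*\kappa_\lambda .$$
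The right side converges in $L^1$. This proves (12).

Now take $\varphi=\eta^{2m}\chi(t)$ in (12), with $\chi$ an arbitrary smooth function. It follows that $y(t)=\frac12\int_{B_1}\eta^{2m}|w|^2dx$ is absolutely continuous, and
$$y'+\int_{B_1}\eta^{2m}F:Dw\,dx\le C\int_{B_1}\eta^{2m-1}\big(|w|^2+|F||w|\big)\,dx .$$
Where $\eta>0$, apply (9) with $s=|w|/(\theta\eta)$, for $\theta\in(0,1)$. This gives
$$\eta^{2m-1}|F||w|\le C\theta\,\eta^{2m}G(z,|Dw|)+C\theta^{1-m}\eta^m\Psi(|w|)+Cr^{2\beta}.$$
Using (8) and fixing $\theta$ small, we obtain
$$y'+c\int_{B_1}\eta^{2m}G(z,|Dw|)\,dx\le C\int_{B_1}\eta^m\Psi(|w|)\,dx+Cr^{2\beta}.$$
Integrate from $t=-1$, where $y=0$, and use $g\le G$. ∎

## 4. Comparison with the linear system

**Lemma 3.** *On $Q_{1/2}$ we can write $w=h+v$, where $h$ is smooth in $(x,t)$ and*
$$\|h\|_{C^2(Q_{1/2})}\le C\int_{Q_1}\big(|w|+|F|\big)\,dz,\qquad\int_{Q_{1/2}}|v|\,dz\le C\int_{Q_1}|F-\mathcal BDw|\,dz .$$

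*Proof.* Let $\Gamma$ be the heat kernel of the constant coefficient operator $\mathcal L=\partial_t-\operatorname{div}(\mathcal BD\,\cdot)$. We recall its properties. It vanishes for $t\le0$. For $t>0$ its spatial Fourier transform is $e^{-tS(y)}$, where $S(y)b=(\mathcal B(b\otimes y))y$ for $b\in\mathbb R^N$. By Duhamel's formula, $U=\Gamma*\mathcal LU$ for every compactly supported distribution $U$.

Ellipticity gives $|e^{-tS(y)}|\le e^{-ct|y|^2}$. The $y$-derivatives satisfy the same bound up to polynomial factors. So $\Gamma(\cdot,1)$ is a Schwartz function with controlled seminorms, and $\Gamma(x,t)=t^{-n/2}\Gamma(x/\sqrt t,1)$. Consequently:

- $\int_{\mathbb R^n}|D\Gamma(x,t)|\,dx\le Ct^{-1/2}$ for $t>0$;
- $\Gamma$ is smooth away from the origin, and each of its derivatives is bounded on $\{|x|+|t|\ge\frac14\}$.

The product rule and $w_t=\operatorname{div}F$ give
$$\mathcal L(\eta w)=\operatorname{div}\big(\eta(F-\mathcal BDw)\big)+\Big[\eta_tw-F\,D\eta-\operatorname{div}\mathcal B(w\otimes D\eta)\Big].$$
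Let $v$ be the convolution of $\Gamma$ with the first term, and $h$ its convolution with the bracket. The bound on $v$ follows from Fubini's theorem and $\int_0^2t^{-1/2}dt<\infty$. The bound on $h$ follows by putting all derivatives on $\Gamma$, because $\eta_t$ and $D\eta$ vanish on $Q_{3/4}$. ∎

## 5. Decay of the excess

**Proposition 4.** *There are $\tau,\varepsilon_0\in(0,\frac14)$ and $C_0>0$, depending only on $M$ and the data, with the following property. Suppose that $Q_r(z_0)\Subset\Omega_T$, $|\xi|\le M-1$, and*
$$0<\varepsilon\le\varepsilon_0,\qquad r^\beta\le\varepsilon_0\varepsilon,\qquad E(z_0,r,\xi)\le\varepsilon^2 .$$
*Then there is $\xi'$ with $|\xi'-\xi|\le C_0\varepsilon$ and $E(z_0,\tau r,\xi')\le(\tau^\beta\varepsilon)^2$.*

*Proof.* We use the rescaling (7), so that $\langle g(|Dw|)\rangle_{Q_1}\le\varepsilon^2$. The constants $C$ below do not depend on $\tau$, $\varepsilon_0$ or the parameter $K$ of Step 3.

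**Step 1: first bounds.** Let $\sigma\in\{k,p\}$. Since $s^\sigma\le g(s)^{k/2}+g(s)$, Jensen's inequality gives $\int_{Q_1}|Dw|^\sigma\le C\varepsilon^k$. In particular $\int_{Q_1}|Dw|\le C\varepsilon$. In the same way, (10) gives
$$\int_{Q_1}|F-\mathcal BDw|\le C(r^\beta+\varepsilon^{1+\gamma})\le C\varepsilon_0^\gamma\varepsilon,\qquad\text{hence}\qquad\int_{Q_1}|F|\le C\varepsilon . \tag{13}$$

Fix $\psi\in C_c^\infty(B_1)$ with $\int\psi=1$, and put $\bar w(t)=\int w(x,t)\psi(x)\,dx$. Choose $b$ in (7) so that $\bar w(0)=0$. The equation gives $\bar w'=-\int F\,D\psi\,dx$, so $|\bar w|\le C\varepsilon$ by (13). Poincaré's inequality for $w-\bar w(t)$ on each slice now gives
$$\int_{Q_1}\big(|w|^\sigma+|Dw|^\sigma\big)\le C\varepsilon^k\qquad\text{for }\sigma\in\{k,p\}. \tag{14}$$
In particular $\int_{Q_1}|w|\le C\varepsilon$.

**Step 2: gain of integrability.** Let $X=\varepsilon^{-1}\sup_t\|\eta^mw\|_{L^2(B_1)}$. This is finite by the definition of weak solution. For each of the two pairs $(\sigma,d)$, (5), (6) and (14) give
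$$\int_{Q_1}\eta^m|w|^{\sigma+d}\le\int_{Q_1}|w|^\sigma|\eta^mw|^d\le C\varepsilon^{k+d}X^d\le C\varepsilon^2(1+X).$$
Lemma 2 therefore yields $X^2\le C(1+X)$, so $X\le C$.

By (6), we can fix $\delta>0$ such that $d+\delta<\min\{2,2\sigma/n\}$ for both pairs. Applying (5) again with $f=\eta^mw$, now with exponent $d+\delta$, we get
$$\int_{Q_{1/2}}|w|^\delta\,\Psi(|w|)\le C\varepsilon^{2+\delta}. \tag{15}$$

**Step 3: the non-smooth part is small.** Write $w=h+v$ as in Lemma 3. By Step 1,
$$\|h\|_{C^2(Q_{1/2})}\le C_0\varepsilon,\qquad\int_{Q_{1/2}}|v|\le C\varepsilon_0^\gamma\varepsilon .$$
Since $|h|\le C_0\varepsilon$, the bound (15) also holds for $v$.

Let $K\ge1$. Where $|v|\le K\varepsilon$, we have $\Psi(|v|)\le2K^{m-1}\varepsilon|v|$. Elsewhere, $\Psi(|v|)\le(K\varepsilon)^{-\delta}|v|^\delta\Psi(|v|)$. Hence
$$\int_{Q_{1/2}}\Psi(|v|)\le C\big(K^{m-1}\varepsilon_0^\gamma+K^{-\delta}\big)\varepsilon^2 . \tag{16}$$

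**Step 4: conclusion.** Put $\ell(x)=h(0)+Dh(0)x$ and $\xi'=\xi+Dh(0)$. We require $C_0\varepsilon_0\le1$, so that $|\xi'|\le M$. For $\tau<\frac14$, Taylor's formula gives $|h-\ell|\le C\tau^2\varepsilon$ on $Q_{2\tau}$.

The function $(2\tau)^{-1}(w-\ell)(2\tau x,4\tau^2t)$ is again of the form (7), with radius $2\tau r$ and slope $\xi'$. Applying Lemma 2 to it and using (16), we obtain
$$
\begin{aligned}
E(z_0,\tau r,\xi')&\le C\Big\langle\Psi\Big(\frac{|h-\ell|+|v|}{2\tau}\Big)\Big\rangle_{Q_{2\tau}}+Cr^{2\beta}\\
&\le C\Big[\tau^2+\tau^{-n-2-m}\big(K^{-\delta}+K^{m-1}\varepsilon_0^\gamma\big)+\varepsilon_0^2\Big]\varepsilon^2 .
\end{aligned}
$$
Since $\beta<1$, we can choose $\tau$ with $C\tau^2\le\frac12\tau^{2\beta}$. Then choose $K$ large, and finally $\varepsilon_0$ small, so that the remaining terms contribute at most $\frac12\tau^{2\beta}\varepsilon^2$. ∎

## 6. Proof of the Theorem

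Let $\Omega_0$ be the open set of points near which $Du$ has a $C^{0,\beta,\beta/2}$ representative. Call $z_0\in\Omega_T$ *good* if $E(z_0,r_i,\xi_i)\to0$ for some radii $r_i\to0$ and some bounded sequence $(\xi_i)$.

We have $Du\in L^p_{\rm loc}$ and $g(s)\le s+s^p$. So almost every point is good, by Lebesgue's differentiation theorem for parabolic cylinders. It remains to prove the following two claims.

**Claim 1: good points belong to $\Omega_0$.** Let $z_0$ be good. Take $M=2+\sup_i|\xi_i|$ in Proposition 4, and fix $\varepsilon\in(0,\varepsilon_0]$ with $C_0\varepsilon\le1-\tau^\beta$. For large $i$, the pair $(r,\xi)=(r_i,\xi_i)$ satisfies
$$Q_r(z)\Subset\Omega_T,\qquad r^\beta\le\varepsilon_0\varepsilon,\qquad E(z,r,\xi)<\varepsilon^2$$
at $z=z_0$. By continuity, the same holds for all $z$ in a neighbourhood $U$ of $z_0$.

The condition $r^\beta\le\varepsilon_0\varepsilon$ is unchanged when $(r,\varepsilon)$ is replaced by $(\tau r,\tau^\beta\varepsilon)$. So for each $z\in U$, Proposition 4 inductively produces matrices $P_0=\xi,P_1,P_2,\dots$ with
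$$E(z,\tau^jr,P_j)\le\tau^{2\beta j}\varepsilon^2,\qquad|P_{j+1}-P_j|\le C_0\tau^{\beta j}\varepsilon .$$
The induction continues because $|P_j|\le|\xi|+C_0\varepsilon/(1-\tau^\beta)\le M-1$.

Let $P(z)=\lim_jP_j$, so that $|P_j-P(z)|\le\tau^{\beta j}$. Using $s\le g(s)^{1/2}+g(s)$ and choosing $j$ with $\tau^{j+1}r<\varrho\le\tau^jr$, we find
$$\big\langle|Du-P(z)|\big\rangle_{Q_\varrho(z)}\le C(\varrho/r)^\beta\qquad\text{for }z\in U,\ 0<\varrho\le r .$$
Thus $P=Du$ almost everywhere in $U$.

If $z,z'\in U$ and $0<\varrho=\operatorname{dist}(z,z')\le r/2$, then $Q_\varrho(z')\subset Q_{2\varrho}(z)$. Averaging the triangle inequality over $Q_\varrho(z')$ gives $|P(z)-P(z')|\le C(\varrho/r)^\beta$. Hence $z_0\in\Omega_0$.

**Claim 2: every $z_0\notin\Sigma_1\cup\Sigma_2$ is good.** Write $V_r(\xi)=\mu(|\xi|)\xi$. Since $p,q>1$, we have $s\mu'(s)\ge-\frac12\mu(s)$. Therefore, as quadratic forms,
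$$D_\xi V_r(\xi)\ge\tfrac12\mu(|\xi|)\ge\tfrac12(1+|\xi|)^{(p-2)/2}.$$
Integrating along a segment and using (4), we get, with constants depending only on $p$,
$$|V_r(\xi+P)-V_r(\xi)|^2\ge c(1+|\xi|+|P|)^{p-2}|P|^2\ge c'\,g\Big(\frac{|P|}{1+|\xi|}\Big). \tag{17}$$

The map $V_r$ is onto, since $s\mu(s)\to\infty$. Choose $\xi_r$ with $V_r(\xi_r)=\langle V_r(Du)\rangle_{Q_r(z_0)}$, and put $\Lambda_r=1+|\xi_r|$. Since $z_0\notin\Sigma_1$, (17) shows that along some sequence $r\to0$,
$$\big\langle g(|Du-\xi_r|/\Lambda_r)\big\rangle_{Q_r(z_0)}\to0 .$$
Using $s\le g(s)^{1/2}+g(s)$ again, we get $|\langle Du\rangle_{Q_r(z_0)}-\xi_r|=o(\Lambda_r)$. Since $z_0\notin\Sigma_2$, it follows that $\Lambda_r$ is bounded along this sequence. Finally $g(s)\le\Lambda_r^m\,g(s/\Lambda_r)$, so $E(z_0,r,\xi_r)\to0$ along the sequence. Thus $z_0$ is good, and the Theorem is proved. ∎

**Remark (the exponent is optimal).** Let $N=1$ and $p=q=2$. Take $\omega\in C^{0,\beta}(\mathbb R;[0,1])$ that lies in no better Hölder class on any interval, for example a normalized Weierstrass function. Put $A(z,\xi)=(1+\omega(x_1))\xi$, with $a=\omega(x_1)$ if $\alpha\le\beta_0$ and $a=0$ otherwise. All hypotheses hold, and $u=\int_0^{x_1}(1+\omega(s))^{-1}ds$ solves (1). Its gradient has no Hölder exponent larger than $\beta$ on any open set.
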